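\documentclass[10pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hu}{{\widehat u}}
\newcommand{\hf}{{\widehat f}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{On the phase spaces on which the Benjamin-Ono equation has an analytic Birkhoff normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all solid Banach spaces $X$ of Fourier series on which the Birkhoff map of the periodic Benjamin-Ono equation is a real analytic diffeomorphism. The condition is that multiplication by any element of $X$ maps $\{f\,|\,f,\partial_xf\in X\}$ into $X$. It is already necessary for the Birkhoff map to be $C^2$ near zero. Among these spaces there is a largest one, which we identify. In particular, the Birkhoff map is a real analytic diffeomorphism from $\FL^{-1/2,p}$ onto $\ell^p$ for $1\le p<2$. As an application we obtain global well-posedness in these spaces and in Gevrey classes, and we decide when the flow is analytic.
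\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
We consider real valued solutions with zero mean of the Benjamin-Ono equation
\begin{equation}\label{eq:BO}
\partial_t u=\partial_x\big(|\partial_x|u-u^2\big),\qquad x\in\T:=\R/2\pi\Z .
\end{equation}
G\'erard and Kappeler \cite{GK} constructed a homeomorphism
\[
\Phi:L^2_{r,0}\to\h^{1/2}_+,\qquad u\mapsto\zeta=(\zeta_n)_{n\ge1},
\]
called the {\em Birkhoff map}. Its components are canonical coordinates in which the Hamiltonian of \eqref{eq:BO} depends only on the actions $|\zeta_n|^2$, and in which the solutions are
\begin{equation}\label{eq:flow}
\zeta_n(t)=\zeta_n(0)e^{it\omega_n},\qquad \omega_n=n^2-2\sum_{k\ge1}\min(k,n)|\zeta_k|^2 .
\end{equation}
G\'erard, Kappeler and Topalov showed that $\Phi:H^s_{r,0}\to\h^{s+1/2}_+$ is a homeomorphism for $s>-1/2$, and that \eqref{eq:BO} is ill-posed for $s=-1/2$ \cite{GKT1}. For $s>-1/2$ they then proved that $\Phi$ is a real analytic diffeomorphism, first near zero \cite[Theorem 1.1]{GKT2} and later on all of $H^s_{r,0}$ \cite{GKT3}. G\'erard and Topalov \cite{GT} extended $\Phi$ to a homeomorphism on the space $H^{-1/2,\sqrt{\log}}_{r,0}$, defined by $\sum|n|^{-1}\log(1+|n|)|\hu(n)|^2<\infty$, and found that there it is not $C^2$ near zero.

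The purpose of this paper is to give a necessary and sufficient condition for a phase space to carry an analytic Birkhoff normal form of \eqref{eq:BO}. Put $e_n:=e^{inx}$, $D:=-i\partial_x$ and $\la n\ra:=1+|n|$. For formal Fourier series $u,v$ we write $v\ll u$ if $|\widehat v(n)|\le|\hu(n)|$ for all $n\in\Z$. A complex Banach space $X$ of formal Fourier series is called {\em solid} if
\begin{itemize}
\item[(a)] the trigonometric polynomials form a dense subspace of $X$;
\item[(b)] $u\in X$ and $v\ll u$ imply $v\in X$ and $\|v\|_X\le\|u\|_X$;
\item[(c)] $u(x)\mapsto u(-x)$ is an isometry of $X$.
\end{itemize}
We denote by $X_{r,0}$ the space of real elements of $X$ with zero mean, and set
\[
X^1:=\big\{f\,\big|\,\la D\ra f\in X\big\},\qquad
\h_X:=\Big\{(\zeta_n)_{n\ge1}\,\Big|\,\sum_{n\ge1}\sqrt n\,\zeta_ne_n\in X\Big\},
\]
with the induced norms. For $X=H^s$ these are $H^{s+1}$ and $\h^{s+1/2}_+$. We call a solid space {\em admissible} if, for some $C_0>0$ and all trigonometric polynomials $u,f$,
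\begin{equation}\label{eq:adm}
\|uf\|_X\le C_0\|u\|_X\|f\|_{X^1}.
\end{equation}

\begin{Th}\label{th:main}
For any solid space $X$ the following are equivalent.
\begin{itemize}
\item[(i)] There is a $C^2$-map from a neighborhood of zero in $X_{r,0}$ to $\h_X$ which agrees with $\Phi$ on trigonometric polynomials.
\item[(ii)] $X$ is admissible.
\item[(iii)] $\Phi$ extends from the trigonometric polynomials to a real analytic diffeomorphism of $X_{r,0}$ onto an open subset of $\h_X$.
\end{itemize}
If they hold, the extension is symplectic, the limit $\rho(X):=\lim_{n\to\infty}\|e_n\|_X^{1/n}$ exists in $[1,\infty)$, and $\Phi(X_{r,0})=\h_X$ if and only if $\rho(X)=1$.
\end{Th}

\noindent{\bf Addendum to Theorem \ref{th:main}.}
{\em Let $X$ be admissible and let $Q_\zeta(z)$ be the determinant \eqref{eq:Q} below. Then $\Phi(X_{r,0})$ consists of those $\zeta\in\h_X$ for which $Q_\zeta$ has no zero in $|z|\le\rho(X)$, and $\Phi^{-1}(\zeta)=-2\re(DQ_\zeta/Q_\zeta)$.}

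\begin{Rem}
Solidity is forced by the notion of a normal form. Let $E$ be a Banach space of potentials in which the trigonometric polynomials are dense, and let $F$ be a Banach space of sequences on which all rotations $\zeta_n\mapsto e^{i\theta_n}\zeta_n$ act isometrically, both with continuous coordinates. If $\Phi:E\to F$ is a local diffeomorphism at zero, then $d_0\Phi:u\mapsto(-\hu(n)/\sqrt n)_{n\ge1}$ identifies $E$ with $F$. Since any number in the unit disc is the mean of two unimodular ones, $E=X_{r,0}$ and $F=\h_X$ for a solid space $X$, up to equivalent norms.
\end{Rem}

Our second result identifies the lowest regularity that an analytic normal form allows. Let $\K$ be the space defined by the norm
\[
\|u\|_\K:=\sum_{n\in\Z}\frac{|\hu(n)|}{\la n\ra}
+\Big(\sum_{n,m\in\Z}\frac{|\hu(n)|\,|\hu(m)|}{\la n\ra^{1/2}\la m\ra^{1/2}\la n-m\ra}\Big)^{1/2}.
\]

\begin{Th}\label{th:K}
The space $\K$ is admissible, $\rho(\K)=1$, and every admissible space is continuously embedded in $\K$. Hence $\Phi:\K_{r,0}\to\h_\K$ is a real analytic diffeomorphism, and $\K$ is the largest solid space on which $\Phi$ is $C^2$ near zero.
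\end{Th}

For the usual scales Theorem \ref{th:main} gives the exact range.

\begin{Coro}\label{coro:examples}
\begin{itemize}
\item[(i)] For $1\le p<\infty$, the space $\FL^{s,p}$ with norm $\|\la n\ra^s\hu(n)\|_{\ell^p}$ is admissible if and only if $s\ge-1/2$ and $s>-1/p$. In particular, $\Phi:\FL^{-1/2,p}_{r,0}\to\ell^p_+$ is a real analytic diffeomorphism for $1\le p<2$.
\item[(ii)] Let $v>0$ be nondecreasing on $[1,\infty)$ with $v(2t)\le Cv(t)$. The space with norm $\|\la n\ra^{-1/2}v(\la n\ra)\hu(n)\|_{\ell^2}$ is admissible if and only if $\sum_{n\ge1}n^{-1}v(n)^{-2}<\infty$. For $v(t)=\log^a(1+t)$ this means $a>1/2$.
\item[(iii)] For $s>-1/2$, $a>0$ and $0<\theta\le1$, the space with norm $\|\la n\ra^se^{a|n|^\theta}\hu(n)\|_{\ell^2}$ is admissible.
\end{itemize}
On the admissible spaces of this list $\Phi$ is onto $\h_X$, except in the case $\theta=1$ of (iii).
\end{Coro}

We apply these results to the flow of \eqref{eq:BO}.

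\begin{Th}\label{th:flow}
Let $X$ be admissible with $\rho(X)=1$. The flow of \eqref{eq:BO} on $X_{r,0}\cap L^2$ extends uniquely to a continuous flow $\R\times X_{r,0}\to X_{r,0}$, $(t,u)\mapsto\mathcal S^tu$, all of whose trajectories are almost periodic.
\begin{itemize}
\item[(i)] If $X\subseteq L^2$, the solution map $X_{r,0}\to C([-T,T],X_{r,0})$ is real analytic for any $T>0$.
\item[(ii)] If $X\not\subseteq L^2$ and $t\ne0$, then $\mathcal S^t$ is not uniformly continuous on any nonempty open subset of $X_{r,0}$.
\end{itemize}
\end{Th}

\begin{Rem}
The lacunary series $\sum_j2^{j/2}c_j\cos(2^jx)$ lies in $\K$ if $c\in\ell^2$, and in $\FL^{-1/2,p}$ if $c\in\ell^p$. It lies in $H^{-1/2,\sqrt{\log}}$ only if $\sum_jjc_j^2<\infty$. So even the existence of the flow in $\K$ and in $\FL^{-1/2,p}$, $p<2$, is not covered by \cite{GKT1,GT,KLV}. Conversely, $H^{-1/2,\sqrt{\log}}$ is not contained in $\K$. We do not classify the spaces on which $\Phi$ is merely a homeomorphism or $C^1$.
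\end{Rem}

\medskip

\noindent{\em Ideas of the proofs.}
In \cite{GKT2,GKT3} the map $\Phi$ is extended to complex potentials, and the main difficulty is the inductive normalization of the eigenfunctions of the Lax operator. It is overcome there by a combinatorial Vanishing Lemma. We work with the inverse map instead, and do not use that lemma. For a finite gap potential, it is known from \cite{GK} that $\Pi u=-DQ/Q$, where $Q$ is a finite determinant formed from the Birkhoff coordinates. In Section \ref{sec:Q} we expand this determinant for arbitrary $\zeta$ and obtain a coefficientwise bound $Q_\zeta\ll e^\tau$, where $\tau$ is controlled by \eqref{eq:adm}. Hence $Q_\zeta$ depends analytically on $\zeta$ with values in the Banach algebra $X^1$. Its differential is a Toeplitz operator plus a compact one. Surjectivity of the inverse map comes from a common majorant of all eigenfunctions (Section \ref{sec:Lax}). In Section \ref{sec:zeros} we show that $Q_\zeta$ has no zero in the closed unit disc. Necessity of \eqref{eq:adm} is read off from the quadratic term of $\Phi$.

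\medskip

\noindent{\em Related work.}
Theorem \ref{th:main} contains the main theorems of \cite{GKT2,GKT3}, and Corollary \ref{coro:examples}(ii) contains the failure of $C^2$-regularity found in \cite{GT}. The idea of obtaining the Fredholm property of the differential from finite gap approximations is taken from \cite{GKT3}. The proof of Theorem \ref{th:flow}(i), (ii) adapts arguments of \cite{GKT2}, which for (ii) go back to Kappeler and Molnar \cite{KM}. Our model for Theorem \ref{th:main} is Baxter's theorem on orthogonal polynomials on the circle (\cite{Bax}, \cite[Chapter 5]{Sim}), with $Q_\zeta$ in the role of the limit of the reversed polynomials. For the KdV equation, Birkhoff coordinates in weighted Sobolev spaces were studied in \cite{KP}. Wang \cite{Wang} recently proved global well-posedness of \eqref{eq:BO} for small data in the space of Corollary \ref{coro:examples}(iii) with $s=\theta=1$. Theorem \ref{th:main} and \eqref{eq:flow} give a global flow near zero in every admissible space.

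\medskip

\noindent{\em Notation.}
We write $\la f|g\ra=\sum\hf(n)\overline{\widehat g(n)}$, $\|f\|_\beta=\|\la n\ra^\beta\hf(n)\|_{\ell^2}$ and $f^\sharp=\sum|\hf(n)|e_n$. The projections onto the frequencies $n\ge0$ and $n>0$ are $\Pi$ and $\Pi_{>0}$. We put $H^\beta_+=\Pi H^\beta$, $L^2_+=\Pi L^2$ and $Sf=e_1f$, and we regard elements of $L^2_+$ as functions of $z$ in the unit disc, with $z=e^{ix}$ on the boundary. The spaces $\ell^p_+$ and $\h^\beta_+$ consist of the sequences $(\zeta_n)_{n\ge1}$ with $\sum|\zeta_n|^p<\infty$ and $\sum n^{2\beta}|\zeta_n|^2<\infty$, respectively. They, and $\h_X$, are viewed as real spaces when we speak of real analytic maps. A sequence is {\em finite} if it has finite support. For a solid space $X$ we set $\A:=\Pi X^1$ and $\A_0:=\Pi_{>0}X^1$. The map $J\zeta:=\sum_{n\ge1}n^{-1/2}\zeta_ne_n$ is an isomorphism from $\h_X$ onto $\A_0$.

\section{Admissible spaces}\label{sec:adm}
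In a solid space the Fourier projections are contractions, so by (a) every Fourier series converges in norm. If $v_j\ll w_j$ and $(w_j)$ converges in $X$, then the tails of the $v_j$ are uniformly small. Hence $(v_j)$ is relatively compact, and it converges in $X$ whenever it converges coefficientwise. If $X$ is admissible, then \eqref{eq:adm} extends to all $u\in X$ and $f\in X^1$, and the sums defining the coefficients of $uf$ converge absolutely.

\begin{Lem}\label{lem:algebra}
Let $X$ be admissible.
\begin{itemize}
\item[(i)] $X^1$ is a Banach algebra, up to an equivalent norm, and $\sum|\hf(n)|\le C\|f\|_{X^1}$.
\item[(ii)] The limit $\rho=\rho(X)$ exists in $[1,\infty)$. The power series of any $f\in\A$ converges absolutely for $|z|\le\rho$, and $f$ is invertible in $\A$ if and only if it has no zero there.
\item[(iii)] $|\la uf|g\ra|\le C\|u\|_X\|f\|_{1/2}\|g\|_{1/2}$ for $u\in X$ and $f,g\in H^{1/2}$.
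\end{itemize}
\end{Lem}

\begin{proof}
(i) Since $\la D\ra(fg)\ll(\la D\ra f^\sharp)g^\sharp+f^\sharp\la D\ra g^\sharp$, we have $\|fg\|_{X^1}\le2C_0\|f\|_{X^1}\|g\|_{X^1}$. As $e_ne_{-n}=1$, the norms $\|e_n\|_{X^1}$ are bounded below, so $\sup_n|\hf(n)|\le C\|f\|_{X^1}$. If $f$ is a trigonometric polynomial of degree $d$ with nonnegative coefficients, then
\[
\Big(\sum_n\hf(n)\Big)^j=\sum_n\widehat{f^j}(n)\le C(2jd+1)\big(2C_0\|f\|_{X^1}\big)^j .
\]
Take $j$th roots and let $j\to\infty$.

(ii) The number $\rho$ is the spectral radius of $e_1$ in $\A$, and $\rho\ge1$ by (i). A character $\chi$ of $\A$ satisfies $\chi(f)=\sum\hf(n)\chi(e_1)^n$ and $|\chi(e_1)|\le\rho$, with equality for some $\chi$. Since the phases of the $\hf(n)$ can be changed freely, $\sum|\hf(n)|\rho^n<\infty$. Thus the characters are the evaluations at the points $|z|\le\rho$, and Gelfand's theorem applies.

(iii) We may assume $\|u\|_X=1/(4C_0)$. The series $v:=u^\sharp+\overline{u^\sharp}$ has even nonnegative coefficients, and $Th:=\la D\ra^{-1}(vh)$ has norm at most $1/2$ on $X^1$. Choose $G_0\in X^1$ with positive coefficients and let $G:=\sum_{j\ge0}T^jG_0$. Then $\sum_l\widehat v(k-l)\widehat G(l)\le\la k\ra\widehat G(k)$ for all $k$. Schur's test with the positive sequence $\widehat G$ gives $\sum_{k,l}\widehat v(k-l)|\hf(l)||\widehat g(k)|\le\|f\|_{1/2}\|g\|_{1/2}$.
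\end{proof}

To verify \eqref{eq:adm} we use the following splitting. Put
\[
\alpha_k:=|\hu(k)|/\la k\ra,\quad\beta_l:=|\hf(l)|,\quad x_k:=\la k\ra^{1/2}\alpha_k,\quad y_l:=\la l\ra^{1/2}\beta_l .
\]
If $k+l=n$ and $\la k\ra>2\la n\ra$, then $\la l\ra>\la k\ra/2>\la n\ra$. Therefore
\begin{equation}\label{eq:split}
\frac{|\widehat{uf}(n)|}{\la n\ra}\le2(\alpha*\beta)_n+\frac{2c_n}{\la n\ra},\qquad
c_n:=\sum_{k+l=n,\ |k|,|l|>|n|}x_ky_l .
\end{equation}

\begin{proof}[Proof of the first assertion of Theorem \ref{th:K}]
The kernel $\la n-m\ra^{-1}=\int_0^1r^{|n-m|}dr$ is positive definite and has positive entries. Hence $\nu(x):=\big(\sum|x_n||x_m|/\la n-m\ra\big)^{1/2}$ is a norm. It is monotone in $|x|$, invariant under shifts and reflection, and dominates the $\ell^2$-norm. So $\K$ is a solid space contained in $H^{-1/2}$, and clearly $\rho(\K)=1$. For nonnegative sequences, Minkowski's inequality and the Cauchy-Schwarz inequality for the kernel give
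\[
\nu(\alpha*y)\le\|\alpha\|_{\ell^1}\nu(y),\qquad
\sup_{m}\sum_n\frac{(x*y)_n}{\la n-m\ra}\le\nu(x)\nu(y).
\]
Note that $\|u\|_\K=\|\alpha\|_{\ell^1}+\nu(x)$ and $\|f\|_{\K^1}=\|\beta\|_{\ell^1}+\nu(y)$. The first term in \eqref{eq:split} is controlled by $\|\alpha*\beta\|_{\ell^1}=\|\alpha\|_{\ell^1}\|\beta\|_{\ell^1}$ and $\la\cdot\ra^{1/2}(\alpha*\beta)\le x*\beta+\alpha*y$. For the second term, $\sum c_n/\la n\ra\le\nu(x)\nu(y)$. Moreover, by symmetry and
\begin{equation}\label{eq:amgm}
2\la n\ra^{-1/2}\la m\ra^{-1/2}\le\la n\ra^{-1}+\la m\ra^{-1},
\end{equation}
we have
\[
\nu\big(\la\cdot\ra^{-1/2}c\big)^2\le\sum_m\frac{c_m}{\la m\ra}\sum_n\frac{c_n}{\la n-m\ra}\le\nu(x)^2\nu(y)^2 .
\]
Thus $\K$ is admissible.

Now let $X$ be admissible and $u\in X$. Apply the inequality of Lemma \ref{lem:algebra}(i) to $\la D\ra^{-1}u$ and to $\la D\ra^{-1}\big(u^\sharp\,\la D\ra^{-1}\overline{u^\sharp}\,\big)$. This gives
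\[
\sum_n\frac{|\hu(n)|}{\la n\ra}\le C\|u\|_X,\qquad
\sum_{n,m}\frac{|\hu(n)||\hu(m)|}{\la m\ra\la n-m\ra}\le C\|u\|_X^2 .
\]
By \eqref{eq:amgm}, $\|u\|_\K\le C\|u\|_X$.
\end{proof}

\begin{proof}[Proof of the admissibility statements in Corollary \ref{coro:examples}]
For (i) and (ii), let $X$ have the norm $\|\la n\ra^{-1/2}v_n\hu(n)\|_{\ell^p}$ with $v_n=v(\la n\ra)$; in case (i), $v(t)=t^\sigma$ with $\sigma:=s+1/2$. Put $w_n:=\la n\ra^{1/2}v_n$. If $X$ is admissible, then $X\subseteq H^{-1/2}$, which forces $\sigma\ge0$ in (i). Also $1/w\in\ell^{p'}$ by Lemma \ref{lem:algebra}(i). Together these are the stated conditions.

Conversely, assume them. Then $\|\alpha\|_{\ell^1}\le C\|u\|_X$ and $\|\beta\|_{\ell^1}\le C\|f\|_{X^1}$. Since $w_{k+l}\le C(w_k+w_l)$, Young's inequality controls the first term in \eqref{eq:split}. It remains to bound $w_nc_n/\la n\ra$ in $\ell^p$ by the product of $\|vx\|_{\ell^p}=\|u\|_X$ and $\|vy\|_{\ell^p}=\|f\|_{X^1}$. Since $v$ is nondecreasing,
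\[
w_nc_n/\la n\ra\le w_n^{-1}\big((vx)*(vy)\big)_n .
\]
For $p\le2$ the convolution lies in $\ell^r$ with $1/r=2/p-1$, and $1/r+1/p'=1/p$, so H\"older's inequality finishes the proof. For $p>2$ we are in case (i), with $\sigma>1/q:=1/2-1/p$. H\"older's inequality gives $c_n\le C\la n\ra^{2/q-2\sigma}\|vx\|_{\ell^p}\|vy\|_{\ell^p}$, and $\la n\ra^{2/q-\sigma-1/2}\in\ell^p$.

Item (iii) follows from (i) with $p=2$, because $e^{a|n|^\theta}$ is submultiplicative. Finally, $\rho(X)=e^a$ if $\theta=1$, and $\rho(X)=1$ in all other cases.
\end{proof}

\section{The Lax operator}\label{sec:Lax}
We first recall from \cite{GK} the facts that we need; formulas \eqref{eq:kappa}--\eqref{eq:norming} are also collected in \cite[Section 4]{GKT2}. For $u\in L^2_{r,0}$, the operator $L_uf:=Df-\Pi(uf)$ with domain $H^1_+$ is self-adjoint on $L^2_+$, has compact resolvent, and satisfies
\begin{equation}\label{eq:comm}
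L_uSf=SL_uf+Sf-\la uSf|1\ra1 .
\end{equation}
Its eigenvalues $\lambda_0<\lambda_1<\cdots$ are simple, the gaps $\gamma_n:=\lambda_n-\lambda_{n-1}-1$ are nonnegative, and
\begin{equation}\label{eq:lambda}
\lambda_n=n-\sum_{k>n}\gamma_k,\qquad n\ge0 .
\end{equation}
For $n\ge1$ let
\begin{align}
&\kappa_0:=\prod_{k\ge1}\Big(1-\frac{\gamma_k}{\lambda_k-\lambda_0}\Big),\qquad
\kappa_n:=\frac1{\lambda_n-\lambda_0}\prod_{1\le k\ne n}\Big(1-\frac{\gamma_k}{\lambda_k-\lambda_n}\Big),\label{eq:kappa}\\
&\mu_n:=\Big(1-\frac{\gamma_n}{\lambda_n-\lambda_0}\Big)\prod_{1\le k\ne n}
\Big(1-\frac{\gamma_n\gamma_k}{(\lambda_{k-1}-\lambda_{n-1})(\lambda_k-\lambda_n)}\Big).\label{eq:mu}
\end{align}
There is a unique orthonormal basis of eigenfunctions $(f_n)_{n\ge0}$ with $\la1|f_0\ra>0$ and $\la f_n|Sf_{n-1}\ra>0$. With $\zeta=\Phi(u)$ and the convention $\zeta_0:=1$,
\begin{equation}\label{eq:norming}
\la1|f_p\ra=\sqrt{\kappa_p}\,\zeta_p\quad(p\ge0),\qquad
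|\zeta_n|^2=\gamma_n,\quad\la f_n|Sf_{n-1}\ra=\sqrt{\mu_n}\quad(n\ge1).
\end{equation}
If $\gamma_n=0$, then $\mu_n=1$ and $f_n=Sf_{n-1}$.

We regard \eqref{eq:lambda}--\eqref{eq:mu} as definitions of functions of $\gamma$ on the open set
\[
\Gamma:=\Big\{\gamma\in\ell^1_+\,\Big|\,\sum_{k}\mathrm{dist}\big(\gamma_k,[0,\infty)\big)<1/2\Big\}.
\]

\begin{Lem}\label{lem:products}
On $\Gamma$ the functions $\kappa_p$ and $\mu_n$ have holomorphic logarithms, which are real if all $\gamma_k\ge0$. For $n\ge1$ and $p\ge0$,
\begin{gather*}
|\log\kappa_0|,\ |\log(n\kappa_n)|\le4\|\gamma\|_{\ell^1},\qquad
|\log\mu_n|\le|\gamma_n|\big(2+4\|\gamma\|_{\ell^1}\big),\\
|\lambda_p-\lambda_{n-1}-1|\ge|p-n|/2 .
\end{gather*}
\end{Lem}

\begin{proof}
Any number $j+\sum t_k\gamma_k$ with $j\ge1$ and $0\le t_k\le1$ has real part at least $j/2$. This gives the last inequality. Up to inversion, the $k$th factor in \eqref{eq:kappa} is $(a+\gamma_k)/a$, where $a$ is a number of this form not involving $\gamma_k$. Its logarithm $\int_0^1\gamma_k(a+t\gamma_k)^{-1}dt$ is bounded by $2|\gamma_k|$. The same argument applies to $(\lambda_n-\lambda_0)/n$ and to the first factor in \eqref{eq:mu}. The $k$th factor in \eqref{eq:mu} equals
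\[
\frac{a(a+\gamma_n+\gamma_k)}{(a+\gamma_n)(a+\gamma_k)}
=\exp\Big(-\int_0^1\!\!\int_0^1\frac{\gamma_n\gamma_k\,ds\,dt}{(a+s\gamma_n+t\gamma_k)^2}\Big),
\]
where $a$ is $|k-n|$ plus the sum of the $\gamma_i$ with $i$ strictly between $k$ and $n$. The exponent is bounded by $4|\gamma_n\gamma_k|$.
\end{proof}

For the rest of this section $X$ is admissible. Let $u\in X_{r,0}$. By Lemma \ref{lem:algebra}(iii) and the density of the trigonometric polynomials, the form $\la uf|g\ra$ on $H^{1/2}_+$ has relative bound zero with respect to $\la Df|g\ra$. So $L_u$ is defined by its form, and it is self-adjoint, bounded below, and has compact resolvent.

\begin{Lem}\label{lem:spectral}
For $u\in X_{r,0}$ the eigenvalues of $L_u$ are simple, and the normalized basis $(f_n)$ is well defined. For each $n\ge0$, the maps $u\mapsto\lambda_n(u)\in\R$ and $u\mapsto f_n(u)\in L^2_+$ are real analytic on $X_{r,0}$.
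\end{Lem}

\begin{proof}
By the min-max principle each $\lambda_n$ is continuous, so $\gamma_n\ge0$ by density. The map $u\mapsto L_u\in\mathcal L(H^{1/2}_+,H^{-1/2}_+)$ is affine and continuous. By the Neumann series for the resolvent, the simple eigenvalues $\lambda_n$ and their Riesz projectors $P_n$ are therefore real analytic. For trigonometric polynomials $u$ we have
\[
f_0=P_01/\|P_01\|_0,\qquad f_n=P_nSf_{n-1}/\|P_nSf_{n-1}\|_0 .
\]
The denominators are $\sqrt{\kappa_0}$ and $\sqrt{\mu_n}$, and by Lemma \ref{lem:products} they are bounded below in terms of $\|\gamma\|_{\ell^1}=-\lambda_0(u)$. By induction on $n$ and continuity, they vanish nowhere on $X_{r,0}$. So the same formulas define real analytic maps $f_n$ on $X_{r,0}$.
\end{proof}

\begin{Prop}\label{prop:compact}
If a sequence of trigonometric polynomials $u_j$ converges in $X_{r,0}$, then $(\Phi(u_j))_j$ is a relatively compact sequence in $\h_X$.
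\end{Prop}

\begin{proof}
By Lemma \ref{lem:spectral}, $\Lambda:=\sup_j|\lambda_0(u_j)|$ is finite. Let $\Pi_R$ be the projection onto the frequencies $|k|>R$, and for $v\in X$ put
\[
T_R(v)h:=2\la D\ra^{-1}\Pi_R(v^\sharp h).
\]
By \eqref{eq:adm} and Lemma \ref{lem:algebra}(iii), $T_R(v)$ is bounded on $X^1$ and on $H^{1/2}$, and it is Lipschitz in $v$, uniformly in $R$. If $v$ is a trigonometric polynomial, both operator norms are $O(1/R)$. So they tend to zero uniformly on compact subsets of $X$. Fix $R\ge2\Lambda+1$ such that $T_j:=T_R(u_j)$ has norm at most $1/2$ on both spaces for all $j$.

Let $g:=e_{-n}f_n(u_j)\in H^1$. Then $|\widehat g(k)|\le1$ for all $k$, $\widehat g(k)=0$ for $k<-n$, and
\[
(k+n-\lambda_n)\widehat g(k)=\widehat{u_jg}(k),\qquad k\ge-n .
\]
Since $0\le n-\lambda_n\le\Lambda$, we have $|k+n-\lambda_n|\ge\la k\ra/2$ for $|k|>R$. Hence $g^\sharp\ll\chi+T_jg^\sharp$ with $\chi:=\sum_{|k|\le R}e_k$. We iterate this inequality and use $T_j^mg^\sharp\to0$ in $H^{1/2}$ to obtain
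\[
g\ll G_j:=\sum_{m\ge0}T_j^m\chi .
\]
The majorant $G_j$ does not depend on $n$, and the sequence $(G_j)$ converges in $X^1$. By \eqref{eq:norming} and Lemma \ref{lem:products},
\[
n^{-1/2}|\zeta_n(u_j)|\le e^{2\Lambda}|\widehat g(-n)|\le e^{2\Lambda}\widehat G_j(-n).
\]
So $J\Phi(u_j)\ll e^{2\Lambda}\overline{G_j}$, and the claim follows.
\end{proof}

\section{Analyticity of the determinant}\label{sec:Q}
For $\zeta\in\ell^2_+$ let $\gamma_n:=|\zeta_n|^2$, define $\lambda_p,\kappa_p,\mu_n$ by \eqref{eq:lambda}--\eqref{eq:mu}, and put $Y_p:=\sqrt{\kappa_p}\,\zeta_p$ and $b_n:=\sqrt{\mu_n/\kappa_n}\,\zeta_n$. Following \cite{GK}, define the matrix $M=(M_{mp})_{m,p\ge0}$ by
\begin{equation}\label{eq:M}
M_{n-1,n}:=\sqrt{\mu_n},\qquad
M_{n-1,p}:=\frac{b_n\overline{Y_p}}{\lambda_p-\lambda_{n-1}-1}\quad(p\ne n).
\end{equation}
If $\zeta=\Phi(u)$ with $u\in L^2_{r,0}$, then $M_{mp}=\la S^*f_p|f_m\ra$. Indeed, by \eqref{eq:comm} the sequence $(\lambda_p-\lambda_{n-1}-1)\la f_p|Sf_{n-1}\ra$, $p\ge0$, is a multiple of $(\overline{Y_p})$. If $\zeta_n\ne0$, the multiple is found by taking $p=n$. If $\zeta_n=0$, then $Sf_{n-1}=f_n$.

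Let $M^{(N)}:=(M_{mp})_{0\le m,p<N}$, and define
\begin{equation}\label{eq:Q}
Q_\zeta:=\lim_{N\to\infty}Q_\zeta^{(N)},\qquad Q^{(N)}_\zeta(z):=\det\big(I-zM^{(N)}\big).
\end{equation}

\begin{Prop}\label{prop:Q}
Let $X$ be admissible. For any $\zeta\in\h_X$ the limit \eqref{eq:Q} exists in $\A$, and $Q_\zeta(0)=1$. The map $Q:\h_X\to\A$ is real analytic. If $\zeta$ is supported in $[1,N]$, then $Q_\zeta=Q_\zeta^{(N')}$ for all $N'\ge N$.
\end{Prop}

\begin{proof}
Recall that $\h_X\subseteq\h_\K\subseteq\ell^2_+$. We replace $\overline\zeta$ by an independent variable $\eta\in\h_X$, with $\eta_0:=1$ and $\gamma_n:=\zeta_n\eta_n$. We work on the open set where $\gamma\in\Gamma$, which contains all pairs $(\zeta,\overline\zeta)$. By Lemma \ref{lem:products}, the functions $k_{np}:=M_{n-1,p}-\delta_{np}$, $n\ge1$, $p\ge0$, are holomorphic there and
\[
|k_{np}|\le C\,\frac{\sqrt n\,|\zeta_n|}{\la n-p\ra}\,\frac{|\eta_p|}{\la p\ra^{1/2}},
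\]
where $C$ depends only on a bound for $\|\gamma\|_{\ell^1}$. Consequently
\[
\tau:=\sum_{n,p}|k_{np}|e_{n-p}\ll C\la D\ra^{-1}\Big(\sum_{n\ge1}\sqrt n\,|\zeta_n|e_n\cdot\sum_{p\ge0}\frac{|\eta_p|}{\la p\ra^{1/2}}e_{-p}\Big).
\]
By \eqref{eq:adm}, $\tau$ belongs to $X^1$, with a locally bounded norm.

Write $M^{(N)}=\Sigma+(k_{m+1,p})_{0\le m,p<N}$ with the nilpotent matrix $\Sigma_{mp}=\delta_{m+1,p}$. Multiply $I-zM^{(N)}$ on the left by $(I-z\Sigma)^{-1}$, which has determinant one, and conjugate by $\mathrm{diag}(z^m)$. For $|z|=1$ this gives
\[
Q^{(N)}=\det(I-A),\qquad A_{mp}=\sum_{m<n\le N}k_{np}z^{n-p}.
\]
We expand in principal minors and use linearity in each column:
\begin{equation}\label{eq:series}
Q^{(N)}=1+\sum_{j\ge1}(-1)^j\sum_{0\le p_1<\dots<p_j}\ \sum_{1\le n_1,\dots,n_j\le N}
\det\big(1_{p_a<n_b}\big)_{a,b=1}^j\prod_{b=1}^jk_{n_bp_b}e_{n_b-p_b}.
\end{equation}
The restriction $p_j<N$ has been dropped, since otherwise the last row of $(1_{p_a<n_b})$ vanishes. Each column of this matrix has the form $(1,\dots,1,0,\dots,0)^T$. Its determinant is therefore zero, unless the columns are a permutation of the $j$ nonzero vectors of this form, in which case it is $\pm1$. So the series \eqref{eq:series}, with the bound $n_b\le N$ removed and every term replaced by its absolute value, is majorized by
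\[
\sum_{j\ge0}\frac{\tau^j}{j!}=e^\tau\in X^1 .
\]
Thus $Q^{(N)}$ converges coefficientwise and $Q^{(N)}\ll e^\tau$, so it converges in $X^1$. The maps $(\zeta,\eta)\mapsto Q^{(N)}\in\A$ are holomorphic and locally uniformly bounded. By Vitali's theorem their limit is holomorphic. Finally, if $\zeta$ is supported in $[1,N]$ and $\eta=\overline\zeta$, then $k_{np}=0$ for $n>N$.
\end{proof}

The next lemma is due to G\'erard and Kappeler \cite[Section 7]{GK} when $\Phi(u)$ is finite. We include the short proof.

\begin{Lem}\label{lem:inverse}
For any $u\in L^2_{r,0}$ and $\zeta=\Phi(u)$,
\begin{equation}\label{eq:inverse}
Q_\zeta=\exp\big(-D^{-1}\Pi u\big).
\end{equation}
If $\zeta$ is supported in $[1,N]$, then $Q_\zeta f_N=c\,e_N\overline{Q_\zeta}$ on $\T$, with a constant $|c|=1$.
\end{Lem}

\begin{proof}
Let $\zeta$ be supported in $[1,N]$. Then $f_{N+k}=S^kf_N$ for $k\ge0$. So $f_N$ is an inner function and $f_NL^2_+$ has codimension $N$, that is,
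\[
f_N=c\prod_{j=1}^N\frac{z-\overline{q_j}}{1-q_jz},\qquad|q_j|<1,\quad|c|=1 .
\]
On the model space $(f_NL^2_+)^\perp=\mathrm{span}(f_0,\dots,f_{N-1})$ the operator $S^*$ has the matrix $M^{(N)}$ and the eigenvalues $q_j$, counted with multiplicity. Hence $Q_\zeta=\prod(1-q_jz)$ and $f_N=c\,e_N\overline{Q_\zeta}/Q_\zeta$. By \eqref{eq:comm}, $\la uS^kf_N|1\ra=0$ for $k\ge1$, so $uf_N\in L^2_+$. Since $\lambda_N=N$, this yields $Df_N=(N+u)f_N$, and therefore $\Pi u=-DQ_\zeta/Q_\zeta$. This proves \eqref{eq:inverse} for finite $\zeta$. The general case follows from the continuity of $\Phi^{-1}:\h^{1/2}_+\to L^2_{r,0}$ and Proposition \ref{prop:Q} with $X=L^2$.
\end{proof}

\begin{Prop}\label{prop:Fredholm}
Let $X$ be admissible, let $\zeta\in\h_X$, and assume that $Q_\zeta$ is invertible in $\A$. Then the real linear map $d_\zeta Q:\h_X\to\A_0$ is Fredholm of index zero.
\end{Prop}

\begin{proof}
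The operator $g\mapsto\Pi_{>0}(\overline{Q_\zeta}\,g)$ on $\A_0$ has the inverse $g\mapsto\Pi_{>0}(g/\overline{Q_\zeta})$. So it suffices to show that for every $\zeta\in\h_X$ there is $|c|=1$ such that
\begin{equation}\label{eq:compact}
h\mapsto d_\zeta Q(h)-c\,\Pi_{>0}\big(\overline{Q_\zeta}\,Jh\big)\quad\text{is compact.}
\end{equation}
Both $Q_\zeta$ and $d_\zeta Q$ are norm continuous in $\zeta$, the unit circle is compact, and the compact operators form a closed set. We may therefore assume that $\zeta$ is supported in $[1,N]$. Let $f_p$ be the eigenfunctions for $u=\Phi^{-1}(\zeta)$.

Let $h$ be supported at a single point $n>N$. Then $Q_{\zeta+th}=Q^{(n)}_{\zeta+th}$, and $\gamma$ changes by $O(t^2)$. So only the last row of $M^{(n)}$ changes to first order, and the derivative of its $p$th entry is $h_n\overline{Y_p}/\big(\sqrt{\kappa_n}(\lambda_p-n)\big)$. This vanishes for $p>N$. At $t=0$, $M^{(n)}$ is the matrix of $S^*$ on the invariant subspace $\mathrm{span}(f_0,\dots,f_{n-1})$. Since $S^*f_m=f_{m-1}$ for $m>N$, we have for $p\le N$ and $|z|<1$
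\[
Q_\zeta(z)\big\la(I-zS^*)^{-1}f_{n-1}\big|f_p\big\ra=z^{n-1-N}R_p(z),
\]
where $R_p(z):=Q_\zeta(z)\la(I-zS^*)^{-1}f_N|f_p\ra$ is a cofactor of $I-zM^{(N+1)}$, hence a polynomial. Jacobi's formula now gives
\[
d_\zeta Q(h)=\frac{h_n}{\sqrt n}\,e_{n-N}\sum_{p\le N}(1+\varepsilon_{np})\overline{Y_p}R_p,\qquad
1+\varepsilon_{np}:=\frac{\sqrt n}{\sqrt{\kappa_n}\,(n-\lambda_p)} .
\]
By \eqref{eq:kappa}, $n\kappa_n\to1$, so $\varepsilon_{np}\to0$ as $n\to\infty$. Furthermore, $1=\sum_{p\le N}Y_pf_p$ and $\la(I-zS^*)^{-1}f|1\ra=f(z)$. With Lemma \ref{lem:inverse} we get
\[
\sum_{p\le N}\overline{Y_p}R_p=Q_\zeta f_N=c\,e_N\overline{Q_\zeta}.
\]
Thus, up to an operator of finite rank, the map in \eqref{eq:compact} is a finite sum of bounded operators composed with the diagonal operators $h\mapsto(\varepsilon_{np}h_n)_{n>N}$. The latter are compact.
\end{proof}

\section{The zeros of the determinant}\label{sec:zeros}
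In this section we prove the following proposition. It is needed only for the surjectivity statement in Theorem \ref{th:main}.

\begin{Prop}\label{prop:zeros}
For any $\zeta\in\h_\K$, the function $Q_\zeta$ has no zero in $|z|\le1$.
\end{Prop}

Put $\ell_p:=\lambda_p-\lambda_0\ge p$. For a finite sequence $w=(w_p)_{p\ge0}$ let $w_*:=\sum_pw_p\overline{Y_p}$.

\begin{Lem}\label{lem:energy}
For any $\zeta\in\ell^2_+$ and any finite sequence $w$,
\begin{align}
\sum_n|(Mw)_n|^2+|w_*|^2&\le\sum_p|w_p|^2,\label{eq:E1}\\
\sum_n(\ell_n+1)|(Mw)_n|^2&\le\sum_p\ell_p|w_p|^2+2|w_*|\Big|\sum_p\lambda_pw_p\overline{Y_p}\Big| .\label{eq:E2}
\end{align}
\end{Lem}

\begin{proof}
All coefficients depend continuously on $\zeta\in\ell^2_+$. By Fatou's lemma we may assume $\zeta=\Phi(u)$ with $u\in L^2_{r,0}$. Let $f:=\sum w_pf_p$ and $g:=S^*f$. Then $f=w_*+Sg$, and $Mw$ is the sequence of coefficients of $g$ in the basis $(f_n)$. So $\|f\|_0^2=\|g\|_0^2+|w_*|^2$, which gives \eqref{eq:E1}. From $S^*L_uS=L_u+I$ and $\la L_u1|1\ra=0$ we obtain
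\[
\la L_uf|f\ra=\la(L_u+I)g|g\ra+2\re\big(\overline{w_*}\la L_uf|1\ra\big).
\]
Subtract $\lambda_0$ times the previous identity and use $\lambda_0\le0$ to get \eqref{eq:E2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zeros}]
Fix $|z|\le1$. Constants below depend on $\zeta$ but not on $N$. The assumption $\zeta\in\h_\K$ means that
\begin{equation}\label{eq:tn}
\sum_{n\ge1}\frac{|\zeta_n|}{\sqrt n}+\sum_{n\ge1}t_n<\infty,\qquad
t_n:=|\zeta_n|\sum_{p\ge1}\frac{|\zeta_p|}{\la n-p\ra}.
\end{equation}

{\em Step 1: $Q^{(N)}(z)\ne0$ for all $N$.} Suppose that $w$ is supported in $[0,N-1]$ and $w_n=z(Mw)_n$ for $n<N$. Then $|w_n|\le|(Mw)_n|$ for all $n$. So \eqref{eq:E1} gives $w_*=0$, and then \eqref{eq:E2} gives $w=0$.

Consequently, for $N\ge1$ there is a unique $w$ supported in $[0,N]$ with $w_N=1$ and $w_n=z(Mw)_n$ for $n<N$. By Cramer's rule,
\[
Q^{(N+1)}(z)/Q^{(N)}(z)=1-zs_N,\qquad s_N:=(Mw)_N .
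\]
None of these ratios vanishes, so it suffices to prove that $\sum_N|s_N|<\infty$.

{\em Step 2: an $\ell^2$-bound.} We have $|w_n|\le|(Mw)_n|$ for $n<N$. Hence \eqref{eq:E1} gives $|w_*|\le1$, and \eqref{eq:E2} gives
\[
\|w\|_{\ell^2}^2\le1+\ell_N+2\|w\|_{\ell^2}\Big(\sum_{p\le N}\lambda_p^2|Y_p|^2\Big)^{1/2}.
\]
By Lemma \ref{lem:products}, $|Y_p|\le C|\zeta_p|\la p\ra^{-1/2}$. So the last sum is at most $CN$, and $\|w\|_{\ell^2}\le C\sqrt N$.

{\em Step 3: a pointwise bound.} Let $B:=\max_{1\le p\le N}\sqrt p\,|w_p|$. We insert in \eqref{eq:M} the identity
\[
\frac1{\ell_p-\ell_{n-1}-1}=\frac1{\ell_{n-1}+1}\Big(-1+\frac{\ell_p}{\ell_p-\ell_{n-1}-1}\Big)
\]
and obtain, for $n\ge1$,
\[
(Mw)_{n-1}=\sqrt{\mu_n}\,w_n+\frac{b_n}{\ell_{n-1}+1}
\Big(-w_*+\overline{Y_n}w_n+\sum_{1\le p\ne n}\frac{\ell_p\overline{Y_p}w_p}{\ell_p-\ell_{n-1}-1}\Big).
\]
Since $|w_*|\le1$, $\ell_p\le Cp$, $|b_n|\le C\sqrt n|\zeta_n|$ and $|\sqrt{\mu_n}-1|\le C|\zeta_n|^2$, it follows that
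\begin{equation}\label{eq:step}
|(Mw)_{n-1}|\le|w_n|+\frac C{\sqrt n}\big(|\zeta_n|+Bt_n\big).
\end{equation}
We sum \eqref{eq:step} over $m<n\le N$, using $|w_{n-1}|\le|(Mw)_{n-1}|$ and \eqref{eq:tn}, to get
\[
\sqrt m\,|w_m|\le C\sqrt N+CB\sum_{n>m}t_n,\qquad1\le m\le N .
\]
Choose $m_0$, independently of $N$, so that the last term is at most $B/2$ for $m\ge m_0$. For $m<m_0$, Step 2 gives $\sqrt m\,|w_m|\le C\sqrt{m_0N}$. Therefore $B\le C\sqrt N$. Finally, \eqref{eq:step} with $n=N+1$ and $w_{N+1}=0$ yields
\[
|s_N|\le C\big(|\zeta_{N+1}|/\sqrt{N+1}+t_{N+1}\big),
\]
which is summable by \eqref{eq:tn}.
\end{proof}

\section{Proof of Theorem \ref{th:main} and Theorem \ref{th:flow}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:main} and of its Addendum]
{\em (ii) implies (iii).} By Proposition \ref{prop:Q}, the set
\[
\Omega:=\{\zeta\in\h_X\,|\,Q_\zeta\text{ is invertible in }\A\}
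\]
is open, and the map
\[
\Theta:\Omega\to X_{r,0},\qquad\Theta(\zeta):=-2\re\big(DQ_\zeta/Q_\zeta\big),
\]
is real analytic. By Lemma \ref{lem:inverse}, $\Theta=\Phi^{-1}$ on $\Omega\cap\h^{1/2}_+$. The finite sequences in $\Omega$ are dense in $\Omega$. So by Lemma \ref{lem:spectral} the identities
\begin{equation}\label{eq:ident}
\gamma_n\big(\Theta(\zeta)\big)=|\zeta_n|^2,\qquad
\big\la1\big|f_n(\Theta(\zeta))\big\ra=\sqrt{\kappa_n(\gamma)}\,\zeta_n,\qquad n\ge1,
\end{equation}
where $\gamma=(|\zeta_k|^2)_{k\ge1}$, hold on all of $\Omega$. They show that $\Theta$ is injective.

They also show that $d_\zeta\Theta$ is injective. Indeed, if $d_\zeta\Theta(h)=0$, then by the first identity the derivative of $\gamma\in\ell^1_+$ in the direction $h$ vanishes. Hence so does that of $\kappa_n(\gamma)$, and the second identity gives $h_n=0$. Moreover,
\[
d_\zeta\Theta(h)=-2\re D\big(d_\zeta Q(h)/Q_\zeta\big),
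\]
and $g\mapsto-2\re D(g/Q_\zeta)$ is a real linear isomorphism from $\A_0$ onto $X_{r,0}$. By Proposition \ref{prop:Fredholm}, $d_\zeta\Theta$ is Fredholm of index zero, hence invertible.

Next we prove that $\Theta$ is onto. Let $u\in X_{r,0}$ and let $u_j$ be the partial sums of its Fourier series. By Proposition \ref{prop:compact}, a subsequence of $\Phi(u_j)$ converges to some $\zeta$ in $\h_X$. Passing to the limit in \eqref{eq:inverse}, we find $Q_\zeta=\exp(-D^{-1}\Pi u)$ in $\A$. Hence $\zeta\in\Omega$ and $\Theta(\zeta)=u$. If in addition $u\in L^2$, then $\zeta=\Phi(u)$ by the continuity of $\Phi$ on $L^2_{r,0}$.

By the inverse function theorem, $\Theta^{-1}:X_{r,0}\to\Omega$ is a real analytic diffeomorphism, and it agrees with $\Phi$ on $X_{r,0}\cap L^2$. This proves (iii). The Addendum follows from Lemma \ref{lem:algebra}(ii).

{\em The image and the symplectic form.} If $\rho(X)=1$, then $\Omega=\h_X$ by Proposition \ref{prop:zeros}, since $\h_X\subseteq\h_\K$. For $\zeta=(\zeta_1,0,0,\dots)$ one computes $Q_\zeta=1+z\zeta_1(1+|\zeta_1|^2)^{-1/2}$. If $\rho(X)>1$, this polynomial has a zero in $|z|\le\rho(X)$ for large $|\zeta_1|$, so $\Omega\ne\h_X$.

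The symplectic form $\la u|\partial_x^{-1}v\ra$ is continuous on $X_{r,0}\subseteq H^{-1/2}$, and the standard symplectic form is continuous on $\h_X\subseteq\ell^2_+$. By \cite[Section 7]{GK}, they correspond to each other under $\Phi$ on each finite gap manifold $\{\zeta_N\ne0,\ \zeta_n=0\text{ for }n>N\}$. By density and the continuity of $d\Theta$, they correspond on all of $\Omega$.

{\em (i) implies (ii).} Since (iii) trivially implies (i), this will complete the proof. For $\phi,\psi\in\Pi_{>0}H^1$ put
\[
\mathcal B(\phi,\psi):=\sum_{d\ge1}\frac{e_d}d\sum_{p\ge1}(p+d)\,\widehat\phi(p+d)\overline{\widehat\psi(p)} .
\]
We compute the Taylor expansion of $Q$ on $\h^{1/2}_+$ at zero, for which it suffices to consider finite $\zeta$. Up to terms of order at least three, $k_{n0}=-\zeta_n/\sqrt n$, and $k_{np}=-\sqrt{n/p}\,\zeta_n\overline{\zeta_p}/(n-p)$ for $n>p\ge1$. All $k_{np}$ with $p\ge1$ are of order at least two, so the terms with $j\ge2$ in \eqref{eq:series} are of order at least three. Hence
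\[
Q_\zeta=1+J\zeta+\mathcal B(J\zeta,J\zeta)+O\big(\|\zeta\|_{\h^{1/2}_+}^3\big).
\]
Let $u$ be a real trigonometric polynomial with zero mean and let $\phi:=D^{-1}\Pi u$. By (iii) for the space $L^2$ and by \eqref{eq:inverse},
\[
J\Phi(tu)=-t\phi+t^2\big(\tfrac12\phi^2-\mathcal B(\phi,\phi)\big)+O(t^3)\quad\text{in }H^1 .
\]
This agrees with the expansion in \cite[Section 3]{GKT2}.

If (i) holds for $X$, the second differential at zero is a bounded bilinear map. So $\|\frac12\phi^2-\mathcal B(\phi,\phi)\|_{X^1}\le C\|\phi\|_{X^1}^2$. Replacing $\phi$ by $i\phi$ changes the sign of the first term only, so each term satisfies this bound separately. If $\phi,\psi$ are polynomials in $z$ with nonnegative coefficients and no constant term, then $\phi\psi\ll(\phi+\psi)^2$ and $\mathcal B(\phi,\psi)\ll\mathcal B(\phi+\psi,\phi+\psi)$. By homogeneity,
\begin{equation}\label{eq:bilinear}
\|\phi\psi\|_{X^1}+\|\mathcal B(\phi,\psi)\|_{X^1}\le C\|\phi\|_{X^1}\|\psi\|_{X^1}.
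\end{equation}

Estimate \eqref{eq:adm} is clear if $u$ or $f$ is constant. By solidity it is therefore enough to prove it for $u=D\phi+\overline{D\phi}$ and $f=\psi+\overline\psi$, with $\phi,\psi$ as in \eqref{eq:bilinear}. Then $uf$ is even, and for $n\ge1$
\[
\widehat{uf}(n)=\sum_{0<k<n}k\widehat\phi(k)\widehat\psi(n-k)
+\sum_{p\ge1}(n+p)\widehat\phi(n+p)\widehat\psi(p)+\sum_{p\ge1}p\,\widehat\phi(p)\widehat\psi(n+p).
\]
Hence $\Pi_{>0}(uf)\ll D\big(\phi\psi+\mathcal B(\phi,\psi)+\mathcal B(\psi,\phi)\big)$. The mean $\widehat{uf}(0)=2\sum_pp\,\widehat\phi(p)\widehat\psi(p)$ is at most twice the coefficient of $e_1$ in $\mathcal B(e_1\phi,\psi)$. So \eqref{eq:adm} follows from \eqref{eq:bilinear}.
\end{proof}

Together with Section \ref{sec:adm}, this also proves Theorem \ref{th:K} and Corollary \ref{coro:examples}.

\begin{proof}[Proof of Theorem \ref{th:flow}]
Each frequency $\omega_n$ in \eqref{eq:flow} is continuous on $\ell^2_+\supseteq\h_X$, and rotations preserve the norms of the tails of a sequence. So \eqref{eq:flow} defines a continuous flow $\mathcal S_B^t$ on $\h_X$. Its trajectories are uniform limits of quasi-periodic ones and lie on compact tori. Hence $\mathcal S^t:=\Phi^{-1}\circ\mathcal S_B^t\circ\Phi$ is a continuous flow with almost periodic trajectories. It coincides with the flow of \eqref{eq:BO} on the dense subspace $X_{r,0}\cap L^2$.

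(i) By the closed graph theorem, $\h_X$ embeds continuously in $\h^{1/2}_+$. So $\zeta\mapsto(\omega_n-n^2)_{n\ge1}$ is a bounded quadratic map into $\ell^\infty_+$, and $\zeta\mapsto(e^{it(\omega_n-n^2)})_{n\ge1}$ is real analytic with values in the Banach algebra $C([-T,T],\ell^\infty_+)$. The map $\zeta\mapsto(e^{itn^2}\zeta_n)_{n\ge1}$ is bounded and linear into $C([-T,T],\h_X)$. Thus the product of the two is real analytic. It remains to recall that a holomorphic map between open subsets of Banach spaces induces, by composition, a holomorphic map on continuous curves \cite[Section 6]{GKT2}. We apply this to a holomorphic extension of $\Phi^{-1}$.

(ii) Since $\Phi$ and $\Phi^{-1}$ are locally Lipschitz, it suffices to prove the claim for $\mathcal S_B^t$. A nonempty open subset of $\h_X$ contains a ball of radius $2\delta$ around a finite sequence $\zeta^0$, supported in $[1,N]$ say. By assumption there is $\xi\in\h_X$ with $\sum k|\xi_k|^2=\infty$. Rescaling far out blocks of $\xi$, we obtain finite sequences $h^j$, supported in intervals $(N,m_j)$, with
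\[
\|h^j\|_{\h_X}\to0,\qquad2|t|\sum_kk|h^j_k|^2=\pi .
\]
Let $\zeta^j$ be the sum of $\zeta^0$ and a sequence of norm $\delta$ supported at $m_j$. For large $j$, both $\zeta^j$ and $\zeta^j+h^j$ lie in the ball, and the values of $t\omega_{m_j}$ at these two points differ by $\pi$. So the $m_j$th components of their images are opposite, and
\[
\big\|\mathcal S_B^t(\zeta^j+h^j)-\mathcal S_B^t\zeta^j\big\|_{\h_X}\ge2\delta .\qedhere
\]
\end{proof}

\end{document}
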